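\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\ep}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The second bifurcation of the stochastic\\ Chafee--Infante equation:\\ random horseshoes and Morse decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in space dimension $d\ge2$, multiplicative white noise can turn the gradient attractor of the Chafee--Infante equation into a chaotic one, and we locate the transition. The first result holds on every smooth bounded domain, for noise of any intensity with enough spatial modes ($2d+1$ suffice). The global random attractor has zero entropy while the second Lyapunov exponent of the zero solution is negative. It contains a random horseshoe when this exponent is positive and no exponent vanishes. The second result gives the same transition for a single, spatially constant Brownian motion, on an open set of convex domains accumulating at the ball. In both cases every Morse decomposition has a Morse set of positive entropy.
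\end{abstract}

\section{Introduction}

This paper concerns the inner structure of global random attractors. Answering a question of Caraballo and Langa \cite{CL}, Liu \cite{Liu} extended Morse decompositions to random semiflows, and Caraballo et al.\ \cite{CLL} developed the corresponding theory of gradient random systems. These results leave open what the Morse sets of a given stochastic PDE are. The basic test case is the Chafee--Infante equation
\begin{equation}\label{eq}
{\rm d}u=(\Delta u+\beta u-u^3)\,{\rm d}t+\sigma\sum_{j=1}^m h_j(x)\,u\circ{\rm d}B_j,\qquad u|_{\partial D}=0.
\end{equation}
Throughout, $D\subset\R^d$ is a smooth bounded connected domain with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\cdots$, the $B_j$ are independent Brownian motions, and $\sigma\ne0$. The $h_j$ belong to $C^\infty(\overline D)$, and their span $\mathcal V$ is assumed to contain the constants.

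Without noise the equation is a gradient system, so its attractor consists of equilibria and connecting orbits. For $m=1$ and $h_1=1$, Caraballo et al.\ \cite{CLR} found a stochastic pitchfork bifurcation at $\beta=\lambda_1$. On an interval, for $\lambda_1<\beta<\lambda_2$, the random attractor has a Morse decomposition into three random fixed points; see Example 4.1 in \cite{Liu} and the references there. More generally, a gradient structure with hyperbolic equilibria survives small \emph{bounded} noise \cite{CCLO}, while nondegenerate additive white noise collapses the Chafee--Infante attractor to a point \cite{CCLR,BEN}. In none of these cases is the random attractor more complicated than the deterministic one.

We prove that this changes at the second bifurcation when $d\ge2$. Write the Lyapunov exponents of the zero solution, with multiplicity, as $\beta-\beta_k$. The \emph{bifurcation values} $\beta_1\le\beta_2\le\cdots\le+\infty$ do not depend on $\beta$, and they equal the $\lambda_k$ when $\mathcal V$ consists of the constants. Random horseshoes are defined in Definition \ref{def-horse}. Saturating spaces $\mathcal V$ are defined in Definition \ref{def-sat}; every domain admits one of dimension $2d+1$ (Example \ref{ex}).

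\begin{theorem}\label{T1}{\bf (Second bifurcation theorem).}
\begin{description}
\item[(i)] If $\beta<\beta_2$, then (\ref{eq}) has at most three ergodic invariant measures, each supported by a random fixed point, and the global random attractor has zero entropy.
\item[(ii)] Assume that $d\ge2$ and $\mathcal V$ is saturating. If $\beta>\beta_2$ is not a bifurcation value, then the global random attractor contains a random horseshoe.
\item[(iii)] For $\sigma$ outside a set of Hausdorff dimension zero, all $\beta_k(\sigma)$ are finite. For every $k$ and $\ep>0$, the set $\{\sigma:|\beta_k(\sigma)-\lambda_k|<\ep\}$ has Lebesgue density one at $\sigma=0$.
\end{description}
\end{theorem}

The noise need not depend on $x$ for this transition to occur.

\begin{theorem}\label{T2}{\bf (Spatially constant noise).}
For each $d\ge2$ there is a $C^2$-open set of smooth strictly convex domains, having the unit ball in its closure, on which $\lambda_2<\lambda_3$ and the following holds. For every $\sigma\ne0$, the global random attractor of
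\[
{\rm d}u=(\Delta u+\beta u-u^3)\,{\rm d}t+\sigma u\circ{\rm d}B,\qquad u|_{\partial D}=0,
\]
has zero entropy if $\beta<\lambda_2$ and contains a random horseshoe if $\lambda_2<\beta<\lambda_3$.
\end{theorem}

\begin{corollary}\label{C1}
In the horseshoe cases of Theorems \ref{T1} and \ref{T2}, the global random attractor has positive entropy and infinitely many orbits homoclinic to zero. In any Morse decomposition, the Morse set containing zero has positive entropy. In particular, there is no Morse decomposition into random fixed points.
\end{corollary}

Chaos in scalar parabolic equations with $d\ge2$ is known from the realization theorems of Pol\'a\v cik \cite{Po1,Po2}, where the nonlinearity is designed for the purpose and depends on $\nabla u$. Random horseshoes have been obtained by perturbing an ODE which already has a homoclinic orbit (Lu and Wang \cite{LW}, Yagasaki \cite{Ya}), from nonuniform expansion (Lamb et al.\ \cite{LTT}), and from the assumption of positive entropy (Huang and Lu \cite{HL}). None of these inputs is available for (\ref{eq}), whose drift is a fixed gradient. To our knowledge, the theorems above give the first proof of positive entropy for the attractor of a scalar stochastic reaction--diffusion equation with gradient drift.

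There are three difficulties. 1) A homoclinic orbit must be created by the noise alone. We use the fact that $k\ge2$ points of $D$ can be exchanged without collision when $d\ge2$. This destroys the total positivity \cite{KM} behind the one-dimensional Sturm theory. 2) The stable and unstable spaces of zero are unknown random objects. We therefore produce a crossing for \emph{every} pair of subspaces. 3) The size of the local invariant manifolds depends on the rare event which creates the crossing. We break this circle by a Cameron--Martin shift which rescales the nonlinearity in one time step and leaves the discrete time linear cocycle unchanged.

Several tools are borrowed. The saturation limit in Lemma \ref{lem-sat} is due to Duca and Nersesyan \cite{DN} and, for the heat equation on a torus, to Duca et al.\ \cite{DPU}; it follows the method of Agrachev and Sarychev \cite{AS}. Gluing by Green operators goes back to Palmer \cite{Pa}. Topological crossing replaces transversality as in Burns and Weiss \cite{BW}. The proof of Theorem \ref{T1}(iii) uses subharmonicity in the manner of Herman \cite{He}.

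\section{Preliminaries}

Let $X=C_0(\overline D)$ with the supremum norm $\|\cdot\|$. The norm and scalar product of $L^2=L^2(D)$ are $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$. Let $\Omega$ be the space of continuous paths $\omega:\R\to\mathcal V$ with $\omega(0)=0$, let $\PP$ be the law of $\sigma\sum_jh_jB_j$, and let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. A positive random variable $K$ is \emph{tempered} if $\log K(\theta_t\omega)=o(|t|)$ almost surely along the sampling times in use.

For a measurable function $g(t)\in[0,1]$, put $\varphi_g(t,\omega)u=e^{\omega(t)}v(t)$, where
\begin{equation}\label{v}
v_t=e^{-\omega}\Delta(e^{\omega}v)+\beta v-g(t)e^{2\omega}v^3,\qquad v|_{\partial D}=0,\quad v(0)=u.
\end{equation}
Then $\varphi:=\varphi_1$ is the random semiflow generated by (\ref{eq}), and $\Phi:=\varphi_0$ is its linearization at zero. Both are defined for every $\omega$ and preserve order. A \emph{bump} on $[0,T]$ is a smooth $\chi:\R\to[0,1]$ supported in $(0,T)$. We regard it as a path of constant functions.

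\begin{lemma}\label{lem-basic}
Fix $T>0$. The map $\varphi_g(T,\omega)u$ is continuous in $(\omega,u)$ and sends bounded subsets of $X$ to bounded subsets of $C^1(\overline D)$. With $M(\omega)=\exp(C+C\sup_{[0,T]}\|\omega\|^2)$ and $C$ large, we have:
\begin{description}
\item[(a)] $\|\varphi_g(t,\omega)u-\varphi_g(t,\omega)u'\|\le M\|u-u'\|$ for $0\le t\le T$;
\item[(b)] $\|\varphi_g(T,\omega)u-\varphi_{\tilde g}(T,\omega)u\|\le M\|g-\tilde g\|_{L^1(0,T)}\|u\|^3$;
\item[(c)] $\|\varphi_g(T,\omega)u\|\le M\|g\|_{L^1(0,T)}^{-1/2}$ and $\|\Phi(T,\omega)\|_{L^2\to X}\le M$;
\item[(d)] if $\chi$ is a bump and $\kappa>0$, then $\Phi(T,\omega+\kappa\chi)=\Phi(T,\omega)$ and
\[
\varphi(T,\omega+\kappa\chi)(e^{-\kappa}u)=e^{-\kappa}\varphi_g(T,\omega)u,\qquad g=e^{2\kappa(\chi-1)}.
\]
\end{description}
\end{lemma}

\pf The linear part of (\ref{v}) is $\Delta v+2\nabla\omega\cdot\nabla v+(\Delta\omega+|\nabla\omega|^2+\beta)v$. Its coefficients are bounded by $c=C'(1+\sup_{[0,T]}\|\omega\|^2)$. Continuity and the smoothing estimates are standard parabolic theory.

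The difference of solutions $v,\tilde v$ with coefficients $g,\tilde g$ solves the linear equation with the additional potential $-ge^{2\omega}(v^2+v\tilde v+\tilde v^2)\le0$ and the source $(\tilde g-g)e^{2\omega}\tilde v^3$. So (a) and (b) follow from the maximum principle. With $\gamma=\min e^{2\omega}$, the function $e^{ct}(2\gamma\int_0^tg)^{-1/2}$ is a supersolution, which gives the first bound in (c). Adding $\kappa\chi$ to $\omega$ changes (\ref{v}) only by the factor $e^{2\kappa\chi}$ in the cubic term, which gives (d). \eop

Note that $\log M$ is integrable, so $M$ is tempered. By Lemma \ref{lem-basic}, $\varphi(2,\omega)X$ is precompact. Hence the global random attractor $\mathcal A$ exists \cite{CF} and contains every entire orbit. It is also the attractor in $L^2$.

\begin{definition}\rm
Let $r_n(\omega,\delta)$ be the largest number of points of $\mathcal A(\omega)$ whose orbits are pairwise at $L^2$-distance at least $\delta$ at one of the times $0,T,\dots,(n-1)T$. The \emph{entropy} of the time-$T$ map is $\lim_{\delta\to0}\limsup_n n^{-1}\mathbb E\log r_n$. We say that $\mathcal A$ has \emph{zero entropy} if this vanishes for all $T$, and \emph{positive entropy} otherwise. The same definition applies to invariant random compact subsets of $\mathcal A$.
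\end{definition}

An \emph{invariant measure} is a probability measure on $\Omega\times X$ with marginal $\PP$ which is invariant under the skew product. By the variational principle (\cite{Bo,Ki}; see also \cite{HL}), the entropy is the supremum of the fibre entropies of the ergodic invariant measures.

\begin{definition}\rm (\cite{Liu})
An invariant random compact set $\mathsf A\subset\mathcal A$ is an \emph{attractor} if it is the pull-back omega-limit set $\Omega_U$ of a forward invariant random neighborhood $U$, open relative to $\mathcal A$. Its \emph{repeller} $\mathsf R$ consists of the points of $\mathcal A$ whose forward orbits never enter $U$. A chain of attractors $\emptyset=\mathsf A_0\subsetneq\cdots\subsetneq\mathsf A_n=\mathcal A$ defines a \emph{Morse decomposition}, with \emph{Morse sets} $\mathsf A_i\cap\mathsf R_{i-1}$.
\end{definition}

Let $\Phi^0$ be the linear cocycle for $\beta=0$, acting on $L^2$. The bifurcation values are defined by
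\begin{equation}\label{betak}
-(\beta_1+\cdots+\beta_k)=\inf_n\frac1n\,\mathbb E\log\|\wedge^k\Phi^0(n,\omega)\|,
\end{equation}
with $\beta_k=+\infty$ if the right side is $-\infty$. By compactness, $\beta_k\to+\infty$. When $T$ and $\omega$ are fixed, we write
\[
L_n=\Phi(T,\theta_{nT}\omega),\qquad R_n=\varphi(T,\theta_{nT}\omega)-L_n,\qquad M_n=M(\theta_{nT}\omega).
\]
Thus $\|R_n(u)\|\le TM_n\|u\|^3$. The next proposition is the multiplicative ergodic theorem for compact cocycles \cite{Ru,LL,GQ}, with the usual tempered estimates \cite[Proposition 3.2]{BD}.

\begin{proposition}\label{met}
Assume that $\beta_k\le\beta<\beta_{k+1}$ with $k\ge1$. On an invariant set of full measure there is a measurable invariant splitting $L^2=E(\omega)\oplus F(\omega)$ with $\dim E=k$ and $E\subset X$. The cocycle $\Phi$ is invertible on $E$, and $F$ is the set of vectors whose forward orbits decay exponentially. Fix $T$, let $\Pi_n$ be the projection onto $E(\theta_{nT}\omega)$ along $F(\theta_{nT}\omega)$, and put
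\[
\mathcal G(n,m)=\begin{cases}L_{n-1}\cdots L_m(I-\Pi_m),&n\ge m,\\ -L_n^{-1}\cdots L_{m-1}^{-1}\Pi_m,&n<m.\end{cases}
\]
There are $\alpha>0$ and a tempered $K$ such that, in the operator norms of both $L^2$ and $X$,
\begin{equation}\label{green}
\|\mathcal G(n,m)\|\le K_me^{-2\alpha|n-m|},\qquad K_m=K(\theta_{mT}\omega),
\end{equation}
for $n\ge m$. If $\beta>\beta_k$, then (\ref{green}) holds for all $n,m$, and $E$ is the set of vectors having an exponentially decaying backward orbit.
\end{proposition}

The estimate in $X$ follows from that in $L^2$, after decreasing $\alpha$, by Lemma \ref{lem-basic}(c) and the identity $\mathcal G(n,m)=L_{n-1}\mathcal G(n-1,m)+\delta_{nm}I$. This identity also shows that a convergent sum $u_n=\sum_m\mathcal G(n,m+1)y_m$ solves $u_{n+1}=L_nu_n+y_n$.

\section{Random horseshoes for the random semiflow}

\subsection{Horseshoes and Morse sets}

\begin{definition}\label{def-horse}\rm
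We say that $\mathcal A$ contains a \emph{random horseshoe} if there are $T,\delta>0$ and a set $\Gamma$ with $\PP(\Gamma)>0$ such that the following holds almost surely. For every subset $J$ of $\mathcal T(\omega)=\{n\in\Z:\theta_{nT}\omega\in\Gamma\}$ there is an entire orbit $u_J$ driven by $\omega$ with
\[
2\delta\le|u_J(nT)|_2\le1\quad(n\in J),\qquad |u_J(nT)|_2\le\delta\quad(n\in\mathcal T(\omega)\setminus J).
\]
If $J$ is finite, then $\|u_J(t)\|\to0$ as $t\to\pm\infty$. Every $u_J$ is a limit of orbits with finite $J$.
\end{definition}

This is a full horseshoe of two symbols in the sense of \cite{HL}, with additional information on homoclinic orbits.

\begin{lemma}\label{lem-morse}
If $\mathcal A$ contains a random horseshoe, then the conclusions of Corollary \ref{C1} hold.
\end{lemma}

\pf The orbits $u_J$ give $r_n(\omega,\delta)\ge2^{\#(\mathcal T(\omega)\cap[0,n))}$. So the entropy of the time-$T$ map is at least $\PP(\Gamma)\log2$. It remains to show that all $u_J$ lie in one Morse set together with zero. Since Morse sets are closed, it suffices to treat an entire orbit $u$ which tends to zero in both time directions.

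Let $\mathsf A=\Omega_U$ be an attractor. By ergodicity, the event $\{0\in\mathsf A\}$ has probability zero or one.

Suppose that $0\in\mathsf A$. For some $r>0$, the set $U$ contains $\mathcal A\cap\{\|\cdot\|<r\}$ with positive probability. By recurrence, $u(-t_n)\in U(\theta_{-t_n}\omega)$ along a sequence $t_n\to\infty$. Hence $u(0)\in\mathsf A(\omega)$.

Suppose that $0\notin\mathsf A$. Then for some $s,r>0$, the set $\varphi(s,\theta_{-s}\omega)U(\theta_{-s}\omega)$ misses $\{\|\cdot\|<r\}$ with positive probability. By recurrence, an orbit which enters $U$ has norm at least $r$ at arbitrarily large times. Hence $u(0)\in\mathsf R(\omega)$.

Therefore $u$ lies in $\mathsf A_i\cap\mathsf R_{i-1}$, where $i$ is the first index with $0\in\mathsf A_i$. \eop

\subsection{A deterministic criterion}

\begin{definition}\rm
(i) The \emph{control semigroup} $\mathcal S$ is the closure of the set $\{\varphi(T,w):T>0,\ w\in\Omega\}$ in $C(X,X)$, for uniform convergence on compact sets.

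(ii) Let $E\subset X$ have dimension $k$, and let $F\subset L^2$ be closed of codimension $k$. Choose bases $(e_i)$ of $E$ and $(f_j)$ of $F^\perp$. A continuous map $G:X\to X$ \emph{carries $E$ across $F$} if
\[
\Psi(z)=\Big(\big\langle G\big(\textstyle\sum_iz_ie_i\big),f_j\big\rangle\Big)_{j=1}^k
\]
has no zero on $\partial O$ and $\deg(\Psi,O,0)\ne0$, for some bounded open $O\subset\R^k$ with $0\notin\overline O$.
\end{definition}

The maps $\varphi(T,w)$ form a semigroup by concatenation of paths. Composition is separately continuous, so $\mathcal S$ is a semigroup as well.

\begin{theorem}\label{crit}
Assume that $\beta_k<\beta<\beta_{k+1}$. Assume also that, for a set of pairs $(\omega,\omega')$ of positive $\PP\otimes\PP$-measure, some element of $\mathcal S$ carries $E(\omega)$ across $F(\omega')$. Then $\mathcal A$ contains a random horseshoe.
\end{theorem}

\pf \emph{Step 1: crossing with positive probability.} By Proposition \ref{met}, $E(\omega)$ is determined by the past of $\omega$ and $F(\omega)$ by its future. Choose $L^2$-orthonormal bases $\mathbf e(\omega)\in X^k$ of $E(\omega)$ and $\mathbf f(\omega)\in(L^2)^k$ of $F(\omega)^\perp$, measurable with respect to the past and the future, respectively. Among the pairs in the hypothesis, take one whose bases lie in the supports of the laws of $\mathbf e$ and $\mathbf f$. The degree is stable under uniform perturbations on $\overline O$, so we may take the crossing map to be some $\varphi(T,w)$.

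The variables $\mathbf e(\omega)$, $\omega|_{[0,T]}$ and $\mathbf f(\theta_T\omega)$ are independent, and Wiener measure charges every neighborhood of $w$. Hence there are $c_0>0$ and a set $\Gamma_0$ of positive probability such that, for $\omega\in\Gamma_0$, the map
\[
\Psi_\omega(z)=\Big(\big\langle\varphi(T,\omega)\textstyle\sum_iz_ie_i(\omega),f_j(\theta_T\omega)\big\rangle\Big)_j
\]
satisfies
\begin{equation}\label{cross}
|\Psi_\omega|\ge c_0\ \text{ on }\partial O,\qquad\deg(\Psi_\omega,O,0)\ne0,\qquad|z|\ge c_0\ \text{ on }\overline O.
\end{equation}
Shrinking $\Gamma_0$, we may assume that on it, for some constant $\ell$,
\begin{equation}\label{unif}
\|e_i(\omega)\|\le\ell,\qquad K_m+M_m\le\ell e^{\alpha|m|/2}\quad(m\in\Z).
\end{equation}
Below, $C$ denotes constants depending only on the data fixed so far.

\emph{Step 2: one excursion.} Let $Y$ be the Banach space of sequences $\mathbf u=(u_n)_{n\in\Z}$ in $X$ with $\|\mathbf u\|_Y=\sup_ne^{\alpha|n|}\|u_n\|<\infty$. For $\omega\in\Gamma_0$ define a compact map $Q_\omega:X\to Y$ and an open set $\mathcal O_\omega\subset Y$ by
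\[
Q_\omega(u)=\big(\mathcal G(n,1)R_0(u)\big)_{n},\qquad
\mathcal O_\omega=\{\mathbf u:\|\mathbf u\|_Y<\rho,\ \Pi_0u_0\in O_\omega\},
\]
where $O_\omega=\{\sum z_ie_i(\omega):z\in O\}$. We claim that for suitable constants $\rho,c_1>0$, the map $\mathbf u\mapsto\mathbf u-Q_\omega(u_0)$ has norm at least $c_1$ on $\partial\mathcal O_\omega$ and has nonzero Leray--Schauder degree on $\mathcal O_\omega$.

Its component with index $0$ is
\begin{equation}\label{comp}
(I-\Pi_0)u_0+L_0^{-1}\Pi_1\varphi(T,\omega)u_0.
\end{equation}
Suppose that $\mathbf u\in\overline{\mathcal O}_\omega$ and $\|\mathbf u-Q_\omega(u_0)\|_Y\le\ep\le1$. Write $\Pi_0u_0=\sum z_ie_i$. The two terms in (\ref{comp}) lie in $F(\omega)$ and $E(\omega)$, so each has norm at most $C\ep$. By Lemma \ref{lem-basic}(a), $\|\Pi_1\varphi(T,\omega)\Pi_0u_0\|\le C\ep$. Since $f_j(\theta_T\omega)\perp\ker\Pi_1$, this gives $|\Psi_\omega(z)|\le C\ep$. Moreover $\|u_0\|\le C$, whence $\|\mathbf u\|_Y\le C$, with $C$ independent of $\rho$. For large $\rho$ and small $\ep$, (\ref{cross}) now excludes $\mathbf u\in\partial\mathcal O_\omega$.

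The same estimates hold if the components of $Q_\omega$ with $n\ne0$ are multiplied by $s\in[0,1]$. For $s=0$ the resulting map takes values in the copy of $E(\omega)$ at position $0$. By the reduction property, the degree is therefore the Brouwer degree of $L_0^{-1}\Pi_1\varphi(T,\omega)$ on $O_\omega$. This is $\pm\deg(\Psi_\omega,O,0)\ne0$, and the claim follows. We now fix $\rho$ and $c_1$.

\emph{Step 3: the shift.} Let $\kappa,\tau>0$, put $\eta=e^{-\kappa}$, and let $\chi$ be a bump which equals $1$ on $[0,T]$ outside a set of measure $\tau$. Since $\mathcal V$ contains the constants, the Cameron--Martin theorem shows that $\Gamma_1=\Gamma_0+\kappa\chi$ has positive probability.

By Lemma \ref{lem-basic}(d), the paths $\omega\in\Gamma_0$ and $\omega+\kappa\chi$ have the same operators $L_n$ for all $n$. Hence they have the same $\Pi_n$ and $\mathcal G$. They also have the same $R_n$ for $n\ne0$. Denoting by $R_0'$ the remainder for $\omega+\kappa\chi$, we obtain from Lemma \ref{lem-basic}(b) and (d)
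\begin{equation}\label{shift}
\|\eta^{-1}R_0'(\eta u)-R_0(u)\|\le C\tau\|u\|^3.
\end{equation}
Let $N$ be a large integer. As $\theta_T$ is aperiodic, there is $\Gamma\subset\Gamma_1$ of positive probability such that distinct elements of $\mathcal T(\omega)$ always differ by at least $N$.

\emph{Step 4: gluing.} Fix a typical $\omega$ and a finite nonempty $J\subset\mathcal T(\omega)$. From now on, $\mathcal G$ and $R_m$ refer to this $\omega$, and $\tilde R_m(u)=\eta^{-1}R_m(\eta u)$. For $j\in J$ write $\theta_{jT}\omega=\omega_j+\kappa\chi$ with $\omega_j\in\Gamma_0$. Partition $\Z$ into sets $I_j$ by assigning each integer to a nearest element $j$ of $J$. For $\mathbf u^j\in\overline{\mathcal O}_{\omega_j}$, $j\in J$, put $U_n=\sum_{j\in J}u^j_{n-j}$, and consider the system
\begin{equation}\label{system}
u^j_n=\sum_{m\in I_j}\mathcal G(n+j,m+1)\tilde R_m(U_m),\qquad j\in J,\ n\in\Z.
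\end{equation}
Summing geometric series, we get
\[
\|U_m\|\le Ce^{-\alpha|m-j|}\quad(m\in I_j),\qquad\|U_j-u^j_0\|\le Ce^{-\alpha N}.
\]
Apply (\ref{green}) and (\ref{unif}) to $\omega_j$. A term of (\ref{system}) with $m\ne j$, viewed as a sequence in $n$, has $Y$-norm at most
\[
Ce^{\alpha|m-j|}\cdot e^{\alpha|m-j|}\cdot\eta^2\|U_m\|^3\le C\eta^2e^{-\alpha|m-j|}.
\]
By (\ref{shift}), the term with $m=j$ differs from $Q_{\omega_j}(u^j_0)$ by at most $C(\tau+e^{-\alpha N})$. So the right side of (\ref{system}) is a compact map on $\prod_j\overline{\mathcal O}_{\omega_j}$. In the maximum norm it lies within $C(\eta^2+\tau+e^{-\alpha N})$ of the product map $(Q_{\omega_j}(u_0^j))_{j}$, and $C$ does not depend on $J$.

Choose $\eta,\tau,N$ so that this bound is less than $c_1$. By Step 2 and the product and homotopy properties of the degree, (\ref{system}) has a solution. Summing over $j$ gives $U_n=\sum_m\mathcal G(n,m+1)\tilde R_m(U_m)$. Hence $\eta U_n=u_J(nT)$ for an entire orbit $u_J$. It tends to zero in both directions, by the decay of $U_n$ and Lemma \ref{lem-basic}(a).

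For $j\in J$ we have $|\Pi u^j_0|_2\ge c_0$, where $\Pi$ is the projection $\Pi_0$ for $\omega_j$. Thus $|u^j_0|_2\ge c_2$ for a constant $c_2>0$. Consequently
\[
c_2-Ce^{-\alpha N}\le|U_j|_2\le C\quad(j\in J),\qquad|U_n|_2\le Ce^{-\alpha N}\quad(n\in\mathcal T(\omega)\setminus J).
\]
For $N$ large and $\eta$ small these are the required inequalities, with $\delta=\eta c_2/3$. For empty $J$ take $u_J=0$. For infinite $J$, exhaust it by finite sets and use a diagonal argument in the compact sets $\mathcal A(\theta_{nT}\omega)$. \eop

\section{The second bifurcation on an arbitrary domain}

\subsection{Above the second bifurcation value}

\begin{definition}\label{def-sat}\rm
The space $\mathcal V$ is \emph{saturating} if $C(\overline D)$ is the only closed convex cone $\mathcal C\subset C(\overline D)$ with the following two properties: $\mathcal V\subset\mathcal C$, and $|\nabla\psi|^2\in\mathcal C$ whenever $\psi\in C^\infty(\overline D)$ and $\pm\psi\in\mathcal C$.
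\end{definition}

\begin{example}\label{ex}\rm
(Compare \cite{DN}.) Let $\xi_1,\dots,\xi_d$ be a basis of $\R^d$ with $\xi_i\cdot\xi_j>0$ and $|\xi_i|\,{\rm diam}\,D<2\pi$. Then any $\mathcal V$ containing $1$, $\cos(\xi_i\cdot x)$ and $\sin(\xi_i\cdot x)$, $1\le i\le d$, is saturating.

Indeed, let $\mathcal C$ be a cone as in the definition. Call $\xi$ good if $\pm\cos(\xi\cdot x)$ and $\pm\sin(\xi\cdot x)$ lie in $\mathcal C$. If $p$ is one of these functions, then $-|\nabla p|^2\in\mathcal C$, because $|\nabla\cos(\xi\cdot x)|^2+|\nabla\sin(\xi\cdot x)|^2$ is constant. For two such functions $p,q$ with good frequencies $\xi,\xi'$,
\[
\pm2\nabla p\cdot\nabla q=|\nabla(p\pm q)|^2-|\nabla p|^2-|\nabla q|^2\in\mathcal C.
\]
So $\xi\pm\xi'$ are good whenever $\xi\cdot\xi'\ne0$. By induction, all combinations of the $\xi_i$ with nonnegative integer coefficients are good, and then so are their differences. The resulting trigonometric polynomials separate the points of $\overline D$, and the Stone--Weierstrass theorem applies.
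\end{example}

Put $\nu(s)=s/\sqrt{1+s^2}$.

\begin{lemma}\label{lem-sat}
If $\mathcal V$ is saturating, then $\mathcal S$ contains $e^{t\Delta}$ for $t>0$, the map $u\mapsto\nu\circ u$, and multiplication by any nonnegative continuous function.
\end{lemma}

\pf Each approximating family below is uniformly Lipschitz on $X$ by the maximum principle. So it suffices to check convergence for $u\in C_c^\infty(D)$.

For $h\in\mathcal V$, take $w(t)=th/\tau$ on $[0,\tau]$. The function $v\equiv u$ solves (\ref{v}) up to a bounded error, so $\varphi(\tau,w)u\to e^hu$ as $\tau\to0$. In particular, $\mathcal S$ contains multiplication by positive constants. By Lemma \ref{lem-basic}(b), $c^{-1}\varphi(t,0)(cu)\to e^{\beta t}e^{t\Delta}u$ as $c\to0$. Hence $e^{t\Delta}\in\mathcal S$.

Next, $c^{-1}\varphi(1/(2c^2),0)(cu)$ is the value at $s=1/2$ of the solution of
\[
y_s=c^{-2}(\Delta+\beta)y-y^3,\qquad y(0)=u.
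\]
The function $u/\sqrt{1+2su^2}$ solves this equation up to an error $O(c^{-2})$. Letting $c\to\infty$, we obtain the map $u\mapsto\nu\circ u$.

Finally, let $\mathcal C$ be the set of $\psi\in C(\overline D)$ such that multiplication by $e^{s\psi}$ is in $\mathcal S$ for all $s\ge0$. It is a closed convex cone containing $\mathcal V$. Let $\psi$ be smooth with $\pm\psi\in\mathcal C$. Then $e^{-\psi/\sqrt\tau}e^{s\tau\Delta}e^{\psi/\sqrt\tau}\in\mathcal S$ is the time-$s$ map of
\[
y_s=\tau\Delta y+2\sqrt\tau\,\nabla\psi\cdot\nabla y+(\sqrt\tau\,\Delta\psi+|\nabla\psi|^2)y.
\]
The function $e^{s|\nabla\psi|^2}u$ solves this equation up to an error $O(\sqrt\tau)$. Letting $\tau\to0$ gives $|\nabla\psi|^2\in\mathcal C$. So $\mathcal C=C(\overline D)$, and nonnegative multipliers are uniform limits of positive ones. \eop

The next lemma is the only place in this section where $d\ge2$ is used.

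\begin{lemma}\label{lem-ex}
Assume that $d\ge2$, $k\ge2$ and $\mathcal V$ is saturating. For every $k$-dimensional $E\subset X$ and every closed $F\subset L^2$ of codimension $k$, some element of $\mathcal S$ carries $E$ across $F$.
\end{lemma}

\pf Let $P=e^\Delta$, with kernel $p(\cdot,\cdot)$. Take bases $(e_i)$ of $E$ and $(f_j)$ of $F^\perp$. For $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$ in $D^k$, put
\[
\mathfrak e(y)=\det[Pe_i(y_l)],\qquad\mathfrak f(x)=\det[Pf_j(x_l)],\qquad\mathfrak p(x,y)=\det[p(x_l,y_n)].
\]
The functions $\mathfrak e$, $\mathfrak f$ and $\mathfrak p(\cdot,y)$ are real analytic on the connected set $D^k$. The first two are not identically zero, since $P$ is injective. Let $D^k_*$ be the set of $k$-tuples of distinct points. For $y\in D^k_*$ the functions $p(\cdot,y_n)$ are linearly independent, since the Dirichlet eigenfunctions span a dense subspace of $X$. Hence $\mathfrak p(\cdot,y)\mathfrak f\not\equiv0$.

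The continuous function $y\mapsto\int_{D^k}\mathfrak p(x,y)\mathfrak f(x)\,{\rm d}x$ changes sign when $y_1$ and $y_2$ are exchanged. As $d\ge2$, the set $D^k_*$ is connected, so this function vanishes at some $y\in D^k_*$. For this $y$, the function $\mathfrak p(\cdot,y)\mathfrak f$ takes both signs. This property is open in $y$, so we may also assume that $\mathfrak e(y)\ne0$. Choose $x,x'\in D^k$, consisting of $2k$ distinct points, such that
\begin{equation}\label{signs}
\mathfrak p(x,y)\mathfrak f(x)<0<\mathfrak p(x',y)\mathfrak f(x').
\end{equation}

Let nonnegative multipliers converge weakly to $\sum_n\delta_{y_n}$. By Lemma \ref{lem-sat}, the operator
\[
P_yu=\sum_n(Pu)(y_n)\,p(\cdot,y_n)
\]
belongs to $\mathcal S$. In the same way, $\mathcal S$ contains $u\mapsto\sum_lc_l\,\nu(c_l'u(a_l))\,p(\cdot,a_l)$ for any distinct points $a_l\in D$ and positive numbers $c_l,c_l'$. Letting $c_l'=1/c_l\to0$ makes any chosen terms of this sum linear. Thus, for every $c>0$, the map
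\[
G(u)=\sum_l\nu\big(c\,P_yu(x_l)\big)\,p(\cdot,x_l)+\sum_lP_yu(x_l')\,p(\cdot,x_l')
\]
belongs to $\mathcal S$. The associated map of $\R^k$ is
\[
\Psi(z)=B\,\nu(cAz)+B'A'z.
\]
Here $\nu$ acts componentwise, $A_{li}=P_ye_i(x_l)$, $B_{jl}=Pf_j(x_l)$, and $A',B'$ are defined in the same way with $x'$.

We have $\det(BA)=\mathfrak e(y)\mathfrak p(x,y)\mathfrak f(x)$, and similarly for $B'A'$. By (\ref{signs}), these two determinants have opposite signs. For large $c$, the determinant of $\Psi'(0)=cBA+B'A'$ has the sign of $\det(BA)$, and this sign is the degree of $\Psi$ on small balls. Since $\nu$ is bounded, the degree on large balls is the sign of $\det(B'A')$. Hence $\Psi$ has degree $\pm2$ on an annulus around the origin. \eop

\noindent{\bf Proof of Theorem \ref{T1}(ii).} We have $\beta_k<\beta<\beta_{k+1}$ for some $k\ge2$. By Lemma \ref{lem-ex}, the hypothesis of Theorem \ref{crit} holds for all pairs $(\omega,\omega')$ at which the splitting is defined. \eop

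\subsection{Below the second bifurcation value}

\begin{lemma}\label{lem-sign}
Assume that $\beta_1\le\beta<\beta_2$. Almost surely, every solution which changes sign in $D$ at all times $t\ge0$ tends to zero.
\end{lemma}

\pf Fix $T>0$ and apply Proposition \ref{met} with $k=1$. For $u\in X$ we have $|\Phi u|\le\|u\|\Phi1$ pointwise. As $E\subset X$, it follows that $1\notin F$. So the direction of the positive function $\Phi(nT,\omega)1$ approaches $E(\theta_{nT}\omega)$. By stationarity, $E(\omega)$ is spanned by a nonnegative function $e$.

By the Hopf lemma, $L_0e\ge c\,{\rm dist}(\cdot,\partial D)$. Also $\|L_0u\|_{C^1}\le C\|u\|$ and $\|R_0(u)\|_{C^1}\le C\|u\|^3$. Here $c$ and $C$ are positive random variables. Now write
\[
\varphi(T,\omega)u=L_0\Pi_0u+L_0(I-\Pi_0)u+R_0(u).
\]
If this function changes sign, the first term cannot dominate the other two everywhere. Hence there are $\ell$ and a set $\Gamma$ of positive probability such that
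\begin{equation}\label{cone}
\|u\|\le\ell\big(\|(I-\Pi_0)u\|+\|u\|^3\big)
\end{equation}
whenever $\omega\in\Gamma$ and $\varphi(T,\omega)u$ changes sign.

Let $u_n=u(nT)$ be a solution as in the lemma with $\|u_0\|\le\ep^3$. We show by induction that $\|u_n\|\le\ep e^{-\alpha n}$, provided that $\ep=\ep(\omega)\le1$ is small. Assume this for all indices less than $n$. For $j<n$,
\[
(I-\Pi_j)u_j=\mathcal G(j,0)u_0+\sum_{m<j}\mathcal G(j,m+1)R_m(u_m)
\]
has norm at most $C(\omega)\ep^3e^{-2\alpha j}$, by (\ref{green}) and temperedness. Let $j$ be the last index less than $n$ with $\theta_{jT}\omega\in\Gamma$, or $j=0$ if there is none. By (\ref{cone}), $\|u_j\|\le C(\omega)\ep^3e^{-2\alpha j}$. The ergodic theorem gives $n-j=o(n)$ and $\sum_{m=j}^{n-1}\log M_m=o(n)$. Therefore
\[
\|u_n\|\le M_j\cdots M_{n-1}\|u_j\|\le C'(\omega)\ep^3e^{-\alpha n}.
\]
The induction closes if $C'(\omega)\ep^2\le1$.

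We have found a random radius $r(\omega)>0$ such that the assertion holds for $\|u_0\|\le r(\omega)$. Choose $r_0,\ell'$ so that $\Gamma'=\{r(\theta_T\omega)\ge r_0,\ M(\omega)\le\ell'\}$ has positive probability. Let $\chi$ be a bump equal to $1$ on $[T/3,2T/3]$. By Lemma \ref{lem-basic}(c) and (d), for large $\kappa$ and $\omega\in\Gamma'$, the map $\varphi(T,\omega+\kappa\chi)$ sends all of $X$ into the ball of radius $r_0$. The shift does not affect the noise after time $T$. So the assertion holds for all initial data on $\Gamma'+\kappa\chi$. This set has positive probability, and almost every path visits it. \eop

\noindent{\bf Proof of Theorem \ref{T1}(i).} If $\beta<\beta_1$, then $|\varphi u|\le\Phi|u|\to0$, so $\delta_0$ is the only invariant measure. Let $\beta_1\le\beta<\beta_2$, fix $T$, and let $\mu\ne\delta_0$ be ergodic for the time-$T$ skew product. The cones $\{u\ge0\}$ and $\{u\le0\}$ are forward invariant, so each has measure zero or one. If both had measure zero, Lemma \ref{lem-sign} and recurrence would give $\mu=\delta_0$. So $\mu$ is carried by one of them, say the first. By the Hopf lemma, $\mu$-almost every $u$ is comparable to ${\rm dist}(\cdot,\partial D)$.

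Let $\mu'$ be another such measure, possibly $\mu$ itself. The measure with fibres $\mu_\omega\otimes\mu'_\omega$ is invariant for the two-point motion. For $c>1$, $c$ times a positive solution is a strict supersolution. By the strong maximum principle and the Hopf lemma, the finite quantity $\sup_D|\log(u/u')|$ therefore decreases strictly along the two-point motion unless $u=u'$. By recurrence, $u=u'$ almost everywhere. Hence $\mu_\omega=\mu'_\omega$ is a Dirac measure.

So there are at most three ergodic measures, all with Dirac fibres and thus with zero fibre entropy. The variational principle completes the proof. \eop

\subsection{Location of the bifurcation values}

\noindent{\bf Proof of Theorem \ref{T1}(iii).} Let $\omega$ have the law corresponding to $\sigma=1$. For $z\in\mathbb C$, let $S_k(z)$ be the right side of (\ref{betak}) with $\omega$ replaced by $z\omega$. By (\ref{v}), the map $z\mapsto\Phi^0(n,z\omega)$ is an entire function with values in the bounded operators on complex $L^2$. The energy estimate gives
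\[
\log\|\Phi^0(1,z\omega)\|\le C\big(1+|z|^2\textstyle\sup_{[0,1]}\|\omega\|^2\big).
\]
So $n^{-1}\mathbb E\log\|\wedge^k\Phi^0(n,z\omega)\|$ is subharmonic in $z$. By subadditivity, these functions decrease to $S_k$ along $n=2^j$. Since $S_k(0)=-(\lambda_1+\cdots+\lambda_k)$ is finite, $S_k$ is subharmonic. Hence $\{S_k=-\infty\}$ is polar and has Hausdorff dimension zero \cite{Ra}. This proves the first assertion.

By the Riesz decomposition, near $0$ we can write $S_k(z)$ as a harmonic function plus $\int\log|z-\zeta|\,{\rm d}\varpi(\zeta)$. Here $\varpi$ is a finite positive measure on the unit disc, and $\int|\log|\zeta||\,{\rm d}\varpi<\infty$ because $S_k(0)$ is finite. For $\zeta\ne0$, the mean of $|\log|1-\sigma/\zeta||$ over $\sigma\in[-r,r]$ tends to zero with $r$. For $r\le1$ it is bounded by $C(1+|\log|\zeta||)$. By dominated convergence,
\[
\frac1{2r}\int_{-r}^r|S_k(\sigma)-S_k(0)|\,{\rm d}\sigma\to0\qquad(r\to0).
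\]
Since $\beta_k=S_{k-1}-S_k$, with $S_0=0$, the second assertion follows. \eop

\begin{remark}\rm
Let $d\ge2$, let $\mathcal V$ be saturating, and fix any $\beta>\lambda_2$ which is not an eigenvalue. By Theorem \ref{T1}(ii) and (iii), the intensities $\sigma$ for which $\mathcal A$ contains a random horseshoe have density one at zero. Part (iii) is needed because Lyapunov exponents of parabolic cocycles can a priori equal $-\infty$; see \cite{HR}.
\end{remark}

\section{Spatially constant noise}

In this section $\mathcal V$ consists of the constants. Then $\Phi(t,\omega)=e^{\omega(t)}e^{t(\Delta+\beta)}$ and $\beta_k=\lambda_k$. Taking $w(t)=(b-\beta)t$ shows that $\mathcal S$ contains the deterministic semiflow $G_b(t)$ of
\[
u_t=\Delta u+bu-u^3
\]
for every $b$. We shall find a domain on which $G_b(t)$ turns the second eigenfunction through more than a right angle.

Let $\B$ be the unit ball, $r=|x|$ and $\zeta=x_1+ix_2$. For a function $w$, let $w_\vartheta$ be its rotation through the angle $\vartheta$ in the $(x_1,x_2)$-plane, and write $\dot w_\vartheta=\partial_\vartheta w_\vartheta$. Call $w$ \emph{odd} if $w_\pi=-w$. The eigenfunctions of $\B$ for $\mu:=\lambda_2(\B)$ are spanned by the $q_1(r)x_i$. Here $q_1>0$ is the principal eigenfunction of the unit ball of $\R^{d+2}$, whose eigenvalue is also $\mu$. We denote the outer normal derivative by $\partial_{\mathbf n}$.

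\begin{lemma}\label{lem-w}
For every $N$ there are $b$ and an equilibrium $w$ of $G_b$ on $\B$, odd in $x_1$, even in $x_2$ and positive for $x_1>0$, such that:
\begin{description}
\item[(i)] on odd functions, $\mathcal L=-\Delta-b+3w^2$ is nonnegative and its kernel is spanned by $\dot w_0$;
\item[(ii)] the numbers $c_n=\int_{\partial\B}\zeta^{2n}|\partial_{\mathbf n}w|^2$ are real and nonzero for $1\le n\le N$, and $c_1>0$.
\end{description}
\end{lemma}

\pf Among functions odd in $x_1$ and even in $x_2$, the eigenvalue $\mu$ is simple. The Crandall--Rabinowitz theorem \cite{CR} gives an analytic branch of equilibria
\[
w=\sum_{n\ {\rm odd}}s^nw^{(n)},\qquad w^{(1)}=q_1(\zeta+\bar\zeta),\qquad b=\mu+O(s^2).
\]
For small $s>0$, $w$ is positive for $x_1>0$.

(i) The odd functions split into two classes. On those odd in $x_1$ and even in $x_2$, the function $w$ is the ground state of $-\Delta-b+w^2$, with eigenvalue zero. So $\mathcal L>0$ there. On those even in $x_1$ and odd in $x_2$, the lowest eigenvalue of $-\Delta-\mu$ is zero and simple. For small $s$, $\mathcal L$ thus has one eigenvalue near zero on this class, and the others are positive. That eigenvalue is zero, because $\mathcal L\dot w_0=0$.

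(ii) By induction, $w^{(n)}$ contains only angular frequencies of modulus at most $n$, and its component of frequency $n$ has the form $q_n(r)\zeta^n$. Indeed, the terms coming from $b-\mu$ have lower frequency, so for odd $n\ge3$ the equation for this component is
\[
\Big(-\partial_r^2-\frac{d+2n-1}r\partial_r-\mu\Big)q_n=-\sum_{i+j+l=n}q_iq_jq_l,\qquad q_n(1)=0,
\]
with $i,j,l$ odd. The operator on the left is the radial part of $-\Delta-\mu$ in dimension $d+2n>d+2$. It therefore satisfies the maximum principle. By induction and the Hopf lemma, $(-1)^{(n-1)/2}q_n$ is positive on $[0,1)$ and has negative derivative at $r=1$. Now
\[
c_n=s^{2n}\sum_{i+j=2n}q_i'(1)q_j'(1)\int_{\partial\B}|\zeta|^{4n}+O(s^{2n+1}),
\]
and every term of the sum has the sign $(-1)^{n-1}$. The $c_n$ are real since $w$ is even in $x_2$. It remains to take $s$ small. \eop

\begin{lemma}\label{lem-turn}
There are $b$ and smooth domains $D_\ep$, invariant under rotation through $\pi$ and converging smoothly to $\B$, with the following properties for small $\ep>0$. The eigenvalue $\lambda_2(D_\ep)$ is simple, its normalized eigenfunction $\phi_2$ is odd, and $\langle G_b(t)\phi_2,\phi_2\rangle<0$ for some $t>0$.
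\end{lemma}

\pf \emph{Step 1: the domains.} There is a trigonometric polynomial
\[
V(\vartheta)=-{\rm Re}\sum_{n=1}^N\gamma_ne^{2in\vartheta}\qquad\text{with }\gamma_1=1\text{ and }V'<0\text{ on }[0,3\pi/4].
\]
To obtain it, take a smooth $\pi$-periodic function with negative derivative on $[0,3\pi/4]$. Adjust its coefficient $\gamma_1$ by adding a function supported in $(3\pi/4,\pi)+\pi\Z$. Then subtract the mean and take a long Fourier partial sum.

Take $b,w,c_n$ from Lemma \ref{lem-w} and put
\[
Z=\nabla\,{\rm Re}\sum_{n=1}^Na_n\zeta^{2n},\qquad a_n=\frac{\gamma_n}{nc_n}.
\]
This vector field is divergence free and commutes with rotation through $\pi$. On $\partial\B$ we have $Z\cdot\mathbf n={\rm Re}\sum2na_n\zeta^{2n}$. Let $D_\ep$ be the image of $\B$ under the time-$\ep$ flow of $Z$, and pull functions back to $\B$ by this flow. The flow preserves volume, so $G_b$ becomes the $L^2(\B)$ gradient flow of
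\[
\mathcal E_\ep(u)=\int_\B\Big(\frac12A_\ep\nabla u\cdot\nabla u-\frac b2u^2+\frac14u^4\Big),
\]
where the matrix $A_\ep(x)$ is smooth in $(\ep,x)$ and $A_0=I$. Hadamard's formula \cite{Hen} gives
\begin{equation}\label{had}
\partial_\ep\mathcal E_\ep(w_\vartheta)\big|_{\ep=0}=-\frac12\int_{\partial\B}(Z\cdot\mathbf n)|\partial_{\mathbf n}w_\vartheta|^2=V(\vartheta).
\end{equation}
By the same formula, the first order splitting of $\mu$ is governed by a positive multiple of the matrix $-\int_{\partial\B}(Z\cdot\mathbf n)x_ix_j$. Only the term $2a_1(x_1^2-x_2^2)$ of $Z\cdot\mathbf n$ contributes, and $a_1>0$. So this matrix is a positive multiple of ${\rm diag}(-1,1,0,\dots,0)$. Hence for small $\ep>0$, $\lambda_2(D_\ep)$ is simple. With a suitable choice of sign, $\phi_2$ converges to a positive multiple $\phi$ of $q_1x_1$. By simplicity, $\phi_2$ is odd.

\emph{Step 2: approach to the circle $\{w_\vartheta\}$.} Let $u(t)=G_b(t)\phi_2$. This solution is odd and bounded in $X$, uniformly in $t$ and $\ep$. For $\ep=0$, the solution starting at $\phi$ is a positive solution of the Dirichlet problem on the half ball $\{x_1>0\}$. It lies between the solutions starting at the subsolution $cw$ and the supersolution $c^{-1}w$, for small $c>0$. Both converge to $w$, which is the unique positive equilibrium on the half ball by sublinearity. So for each $\eta>0$ there is $t_0$ such that $|u(t_0)-w|_2<\eta$ for all small $\ep$.

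\emph{Step 3: drift along the circle.} Near the circle, write $u=w_\vartheta+v$ with $\langle v,\dot w_\vartheta\rangle=0$. By Lemma \ref{lem-w}(i), the rotated operator $\mathcal L_\vartheta$ satisfies $\langle\mathcal L_\vartheta v,v\rangle\ge c\|v\|_{H^1}^2$. Since $v$ is bounded in $X$, the Gagliardo--Nirenberg inequality gives
\[
\int|v|^3\le C\int|v|^{2+a}\le C|v|_2^a\|v\|_{H^1}^2,\qquad a=\min(1,4/d).
\]
Testing the equation with $v$, we obtain
\[
\frac12\frac{\rm d}{{\rm d}t}|v|_2^2=-\langle\mathcal L_\vartheta v,v\rangle-\int(3w_\vartheta v^3+v^4)+O\big(\ep\|v\|_{H^1}+\ep\|v\|_{H^1}^2\big).
\]
As long as $|v|_2$ is small, this yields $\frac{\rm d}{{\rm d}t}|v|_2^2+c\|v\|_{H^1}^2\le C\ep^2$. Hence, for small $\eta$ and $\ep$, the decomposition persists for all $t\ge t_0$, and
\begin{equation}\label{vest}
|v(t)|_2\le C(\eta+\ep),\qquad\int_{t_0}^t\|v\|_{H^1}^2\le C\big(\eta^2+\ep^2(t-t_0)\big).
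\end{equation}
Now test with $\dot w_\vartheta$. Using $\mathcal L_\vartheta\dot w_\vartheta=0$ and the $\vartheta$-derivative of (\ref{had}), we get
\[
\big(|\dot w_\vartheta|_2^2-\langle v,\ddot w_\vartheta\rangle\big)\frac{{\rm d}\vartheta}{{\rm d}t}=-\ep V'(\vartheta)+O\big(\ep^2+\|v\|_{H^1}^2\big).
\]
Choose $\vartheta_0>0$ with $V'<0$ on $[-\vartheta_0,3\pi/4]$. While $\vartheta$ stays in this interval, (\ref{vest}) gives
\[
\vartheta(t)\ge-C\eta+c'\ep(t-t_0)
\]
with $c'>0$. So for small $\eta$ and $\ep$, the angle reaches $2\pi/3$ at some time $t$. At that time $\langle u(t),\phi_2\rangle$ is close to
\[
\langle w_{2\pi/3},\phi\rangle=\cos(2\pi/3)\langle w,\phi\rangle<0.
\]
The lemma is proved. \eop

\noindent{\bf Proof of Theorem \ref{T2}.} The assertion for $\beta<\lambda_2$ is contained in Theorem \ref{T1}(i). For $\lambda_2<\beta<\lambda_3$ we have $E={\rm span}(\phi_1,\phi_2)$ and $F=E^\perp$, where $\phi_1>0$ is the first eigenfunction. On $D_\ep$, with $t$ as in Lemma \ref{lem-turn}, put
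\[
\Psi_j(z_1,z_2)=\langle G_b(t)(z_1\phi_1+z_2\phi_2),\phi_j\rangle,\qquad j=1,2.
\]
By the strong comparison principle, $\Psi_1$ is strictly increasing in $z_1$. It vanishes for $z_1=0$, because $G_b(t)(z_2\phi_2)$ is odd and $\phi_1$ is invariant under rotation through $\pi$. By linearization, $\Psi_2(0,\delta)>0$ for small $\delta>0$. By Lemma \ref{lem-turn}, $\Psi_2(0,1)<0$.

Hence the linear homotopy from $\Psi$ to $(z_1,\Psi_2(0,z_2))$ has no zero on the boundary of $O=(-1,1)\times(\delta,1)$, and $\deg(\Psi,O,0)=-1$. So $G_b(t)$ carries $E$ across $F$.

The eigenvalues $\lambda_1$ and $\lambda_2$ are simple. Therefore $\phi_1$, $\phi_2$ and $\Psi$ depend continuously on the domain. The inequality $\lambda_2<\lambda_3$, the value of the degree and strict convexity all persist in a $C^2$-neighborhood of $D_\ep$. On the union of these neighborhoods, over small $\ep>0$, Theorem \ref{crit} gives the random horseshoe. \eop

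Corollary \ref{C1} now follows from Lemma \ref{lem-morse}.

\begin{remark}\rm
The horseshoes are built from rare excursions of the noise. This is consistent with the stability of gradient structures under small bounded noise \cite{CCLO}, and we do not claim that typical initial data are attracted to them. Three questions are not settled here: the behavior exactly at a bifurcation value $\beta_k\ge\beta_2$, the finiteness of $\beta_2$ for the possible exceptional intensities in Theorem \ref{T1}(iii), and whether spatially constant noise produces a horseshoe on every domain with $d\ge2$ for some $\beta$.
\end{remark}

\end{document}
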